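# The largest faithfully representable subalgebra of a genuine infinite tensor product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng proved that the span of the tensors of unitaries in the genuine infinite tensor product $\bigotimes_i B(H_i)$ has a canonical faithful representation. We construct a strictly larger algebra with a faithful representation that is normal on each factor. It is the largest such algebra whenever the finite dimensions among the $H_i$ are bounded, and otherwise no largest one exists. We also extend Ng's representation to all tensors of contractions, compute its kernel, and determine how far it remains faithful.

## 1. Known and new results

Let $I$ be an infinite set and let $H_i$ $(i\in I)$ be nonzero complex Hilbert spaces, of arbitrary dimensions $n_i$. Let $\mathcal T=\bigotimes_{i\in I}B(H_i)$ be the *genuine* tensor product, which is universal for multilinear maps on $\prod_iB(H_i)$. It is a unital $*$-algebra. We write $[a]=\otimes_i a_i$ and
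$$\mathcal U=\operatorname{span}\{[u]:\text{ every }u_i\text{ is unitary}\}.$$

"Almost all" means all but finitely many. A *representation* is a unital $*$-homomorphism into the bounded operators on a nonzero Hilbert space. An *intermediate algebra* is a $*$-algebra $\mathcal A$ with $\mathcal U\subseteq\mathcal A\subseteq\mathcal T$. A representation of $\mathcal A$ is *locally normal* if it is normal on each factor $B(H_i)$. This is automatic when all $n_i$ are finite.

### Previous results

Von Neumann [vN] constructed the complete tensor product $\mathcal H_0$ of the $H_i$. Nakagami [Na] studied the operators $\otimes a_i$ on it when $\prod\|a_i\|<\infty$.

Ng [Ng] constructed a larger space $\mathcal H_1$ and proved that **the canonical representation $\pi_1$ of $\mathcal U$ on $\mathcal H_1$ is faithful** [Ng, Theorem 5.3]. He showed that the canonical representation $\pi_0$ of $\mathcal U$ on $\mathcal H_0$ is not faithful [Ng, Example 5.6]. After his Proposition 5.1 he remarks that an extension of $\pi_1$ to the whole tensor product "seems impossible", and that $\mathcal U$ is the biggest admissible subalgebra "that we can think of". I know of no later strengthening of his theorem.

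### New results

Put $I_f=\{i:n_i<\infty\}$ and $I_\infty=I\setminus I_f$. The rank of an operator is the Hilbert dimension of the closure of its range. Set
$$\operatorname{def}(a)=\max\{\operatorname{rank}(1-a^*a),\ \operatorname{rank}(1-aa^*)\}.$$
Then $\operatorname{def}(ab)\le\operatorname{def}(a)+\operatorname{def}(b)$.

For infinite-dimensional $H$, let $q$ be the quotient map of $B(H)$ by the norm closure of the ideal of operators of rank $<\dim H$. For separable $H$ this is the Calkin map. For self-adjoint $c$, a number lies in $\operatorname{sp}q(c)$ exactly when the spectral projections of $c$ for all its neighbourhoods have rank $\dim H$.

Let $S$ be the $*$-semigroup of families $a\in\prod_iB(H_i)$ such that:

* **(S1)** $|\det a_i|=1$ for $i\in I_f$, and $q(a_i)$ is unitary for $i\in I_\infty$;
* **(S2)** $\prod_{i\in I}\|a_i\|<\infty$ and $\prod_{i\in I_f}\|a_i^{-1}\|<\infty$ (all factors are $\ge1$);
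* **(S3)** $\operatorname{def}(a_i)<n_i$ for all but countably many $i\in I_\infty$.

Define
$$\mathcal M=\operatorname{span}\{[\alpha a]:\alpha\in(\mathbb C^\times)^I,\ a\in S\}\supsetneq\mathcal U .$$

**Theorem A.**

1. $\mathcal M$ has a faithful locally normal representation.
2. Suppose $\{n_i:i\in I_f\}$ is bounded (possibly empty). An intermediate algebra has a faithful locally normal representation **if and only if** it is contained in $\mathcal M$.
3. If $\{n_i:i\in I_f\}$ is unbounded, there is no largest intermediate algebra with a faithful locally normal representation.

In part 2 the algebra need not be spanned by elementary tensors. There are two basic examples.

* If $H_i=\mathbb C^n$, then $\mathcal M$ is spanned by the tensors of invertible matrices with $\prod\|a_i\|\|a_i^{-1}\|<\infty$. It is the largest intermediate algebra admitting a C\*-norm.
* If $I=\mathbb N$ and $H_i=\ell^2$, then $\mathcal M$ is spanned by the $[\alpha a]$ with all $a_i$ essentially unitary and $\prod\|a_i\|<\infty$.

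The next theorem concerns Ng's own Hilbert space. Call a contraction $a$ *proper* if $\|ax\|<\|x\|$ for all $x\neq0$. Let $\mathcal P$ be the span of all tensors of contractions. Let $\mathcal D$ be the $*$-algebra spanned by the tensors of contractions satisfying
$$\text{for every } m\in\mathbb N,\qquad m\cdot\operatorname{def}(a_i)<n_i\ \text{ for almost all } i. \tag{D}$$

**Theorem B.** Ng's representation extends canonically to a locally normal representation $\pi_1$ of $\mathcal P$ on $\mathcal H_1$.

1. Its kernel is spanned by the tensors of contractions with infinitely many proper factors. In particular, $\pi_1$ is faithful on $\mathcal D$.
2. It is not faithful on any $*$-subalgebra of $\mathcal P$ strictly containing $\mathcal D$. Moreover, $\mathcal D$ contains every intermediate algebra in $\mathcal P$ that is spanned by elementary tensors and on which $\pi_1$ is faithful.
3. $\mathcal D=\mathcal U$ if and only if some integer bounds almost all $n_i$.

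For example, $\mathcal D$ contains the infinite tensor power of the unilateral shift.

**Theorem C.**

1. If $n_i\ge2$ for infinitely many $i$, then $\mathcal T$ has no representation at all.
2. The kernel of $\pi_0$ on $\mathcal U$ is the ideal generated by the elements $[\beta]-(\prod_i\beta_i)1$, where $\beta\in\mathbb T^I$ and $\sum_i|\beta_i-1|<\infty$.

Ng states his theorem for unital $*$-algebras $A_i$ with faithful representations on $H_i$. In that setting $\bigotimes A_i$ embeds in $\mathcal T$ [Ng, Corollary 2.7(b)]. Hence Theorems A(1) and B(1) give faithful representations of the preimages of $\mathcal M$ and $\mathcal D$. Both preimages contain his algebra $\bigotimes^{\rm ut}A_i$, the first always strictly.

## 2. Preliminaries

Write $a\sim a'$ if $a_i=a_i'$ for almost all $i$. For finite $F\subseteq I$ put $a_F=\otimes_{i\in F}a_i$.

By [Ng, Theorem 2.5 and Proposition 2.6], $\mathcal T=\bigoplus_\omega\mathcal T_\omega$. Here $\omega$ runs over the $\sim$-classes of nowhere zero families, $\mathcal T_\omega=\operatorname{span}\{[a]:a\in\omega\}$, and each such $[a]$ is nonzero.

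Call a sum of spaces $\mathcal T_\omega$ *homogeneous*. The algebras $\mathcal U,\mathcal M,\mathcal P,\mathcal D$ are homogeneous. Indeed, their defining conditions survive replacing a coordinate by a unitary, and unitaries span $B(H_i)$.

Let $\mathcal L\subseteq\mathcal U$ be the summand containing $1$. Let $\mathcal C$ be the central subalgebra spanned by the $[\alpha]$, $\alpha\in(\mathbb C^\times)^I$. Every nonzero $z\in\mathcal C$ has a *reduced form* $\sum_k t_k[\alpha^k]$, with $t_k\neq0$ and the $\alpha^k$ pairwise inequivalent.

A *monomial* is an element $z[a]$ with $0\ne z\in\mathcal C$ and $a$ nowhere zero. Its components $t_k[\alpha^ka]$ lie in distinct summands. Thus monomials are nonzero, and a homogeneous space containing a monomial contains its components. By changing $z$ we can arrange that $\|a_i\|=1$ for all $i$. We then call the monomial *normalized*.

### The canonical representations

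For a scalar family $\beta$, put $\varphi_1(\beta)=\prod\beta_i$ if $\beta\sim1$, and $\varphi_0(\beta)=\prod\beta_i$ if $\sum|\beta_i-1|<\infty$. In all other cases the value is $0$. Both maps are multilinear.

For $\varepsilon=0,1$, the Hilbert space $\mathcal H_\varepsilon$ is generated by vectors $[x]$, with $x_i\in H_i$ unit vectors, and
$$\langle[x],[y]\rangle=\varphi_\varepsilon\big((\langle x_i,y_i\rangle)_i\big)$$
([vN]; [Ng, Lemma 4.2 and Remark 4.7(d)]). By multilinearity, finitely many $x_i$ may be arbitrary.

Let $\mathcal P^+$ be the span of the $[a]$ with $\prod\max(1,\|a_i\|)<\infty$. The case $\varepsilon=0$ of the next lemma is classical [Na].

**Lemma 1.** There are locally normal representations $\pi_1$ of $\mathcal P$ and $\pi_0$ of $\mathcal P^+$ such that
$$\langle\pi_\varepsilon([a])[x],[y]\rangle=\varphi_\varepsilon\big((\langle a_ix_i,y_i\rangle)_i\big).\tag{1}$$
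For contractions $a_i$ and unit vectors $x_i$, the vector $\pi_1([a])[x]$ is $[ax]$ if $\|a_ix_i\|=1$ for almost all $i$, and is $0$ otherwise. On $\mathcal P^+$ we have $\|\pi_0([a])[x]\|=\prod\|a_ix_i\|$.

*Proof.* For unitaries $a_i$, formula (1) defines a unitary. A contraction $a_i$ is the compression of a unitary on $H_i\oplus H_i$ [Ha]. Compressing the tensor of these unitaries shows that (1) defines a contraction. For $\varepsilon=0$ we may also factor out the convergent product $\prod\max(1,\|a_i\|)$. The right side of (1) is multilinear in $a$ and compatible with adjoints, so we obtain linear $*$-preserving maps.

Taking inner products with all $[y]$ gives the stated formula for $\pi_1([a])[x]$. It also shows that $\pi_0([a])[x]$ is $\prod\|a_ix_i\|$ times the tensor of the normalized vectors $a_ix_i$, and is $0$ when that product is $0$. These formulas imply multiplicativity. Finally, each $H_j$ splits off as a tensor factor of $\mathcal H_\varepsilon$, which gives local normality. ∎

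### Reduction to monomials

Fix unit vectors $e_i\in H_i$, and let $p_i=|e_i\rangle\langle e_i|$. For finite $F$, let $a^{(F)}$ be the family $a$ with $a_i$ replaced by $p_i$ for $i\in F$. For elementary tensors $\xi,\eta$ in $H_F=\bigotimes_{i\in F}H_i$, and $z\in\mathcal C$, we have
$$|e_F\rangle\langle\eta|\cdot z[a]\cdot|\xi\rangle\langle e_F|=\langle a_F\xi,\eta\rangle\,z[a^{(F)}].\tag{2}$$
The two outer factors on the left belong to $\mathcal L$.

**Lemma 2.** Every $b\in\mathcal T$ is a finite sum of monomials $z_k[a^k]$ such that, for some finite $F$, every $z_k[(a^k)^{(F)}]$ belongs to $\operatorname{span}\mathcal Lb\mathcal L$. In particular, every nonzero $\mathcal L$-subbimodule of $\mathcal T$ contains a monomial.

*Proof.* Write $b$ as a combination of tensors of nowhere zero families. Group these families according to whether they are proportional at almost all indices, and choose representatives $f^1,\dots,f^r$. Take a finite set $E$ outside which every family is coordinatewise proportional to its representative.

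Expand the coordinates in $E$ in fixed linear bases of the $B(H_i)$, and collect terms. This gives a sum of monomials $b=\sum z_k[a^k]$ with distinct $a^k$. Each $a^k$ consists of basis vectors on $E$ and equals some $f^l$ off $E$.

For each pair $l\ne l'$ choose an index outside $E$ at which $f^l$ and $f^{l'}$ are linearly independent, using different indices for different pairs. Let $G$ be the set of these indices. For each $l$, some product functional is $1$ on $f^l_G$ and $0$ on all other $f^{l'}_G$. So for $F=E\cup G$ the tensors $a^k_F$ are linearly independent.

The functionals $\langle\,\cdot\,\xi,\eta\rangle$ in (2) separate the points of the algebraic tensor product $\bigotimes_{i\in F}B(H_i)$. Hence, for each $k$, a finite combination of them is $1$ on $a^k_F$ and $0$ on the other $a^j_F$. Apply (2). ∎

## 3. Proof of Theorem A(1)

We tensor $\pi_0$ with two representations that recover the scalar information it loses.

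**Phases.** Let $\Gamma$ be the group of families $(a_i)_{i\in I_f}$ with $|\det a_i|=1$ and $\prod\|a_i\|\|a_i^{-1}\|<\infty$. Put
$$N=\{a\in\Gamma:\ \|a_i-1\|\to0,\ \operatorname{Tr}\log a_i=0\text{ for almost all }i\}.$$
The limit is along the cofinite filter, and the logarithm is the principal one. (This local use of $\operatorname{Tr}\log$ is in the spirit of [HS].)

If $\|g-1\|,\|h-1\|<1/3$, then $\operatorname{Tr}\log(gh)=\operatorname{Tr}\log g+\operatorname{Tr}\log h$. Indeed, the difference is continuous on a connected set, takes values in $2\pi i\mathbb Z$, and vanishes at $g=h=1$. Thus $N$ is a subgroup. It is normal, because members of $\Gamma$ are bounded families and $\operatorname{Tr}\log$ is invariant under similarity.

The subgroup $N$ contains every $a\in\Gamma$ with $a\sim1$. It also contains $a^*a$ for every $a\in\Gamma$, since $a_i^*a_i$ is positive, has determinant $1$, and tends to $1$. A scalar family $\beta\in\mathbb T^{I_f}$ lies in $N$ only if $n_i\log\beta_i=0$ for almost all $i$, that is, only if $\beta\sim1$.

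Let
$$G=(\Gamma/N)\times\Big(\prod_{i\in I_\infty}U\big(q(B(H_i))\big)\Big/\!\sim\Big),$$
where $U(\cdot)$ denotes the unitary group. The natural map $\gamma:S\to G$ is multiplicative and constant on $\sim$-classes. It satisfies
$$\gamma(a^*)=\gamma(a)^{-1},\qquad \gamma(\beta)=1\iff\beta\sim1\quad(\beta\in\mathbb T^I).\tag{3}$$
Let $\Lambda$ be the left regular representation of the discrete group $G$.

**Moduli.** Choose a linear functional $L:\mathbb R^I\to\mathbb R$ extending summation on the finitely supported families $\mathbb R^{(I)}$. Choose an inner product on $V=\mathbb R^I/\mathbb R^{(I)}$, and write $\dot s$ for the class of $s$.

Let $D(s)$ be multiplication by $v\mapsto e^{\langle\dot s,v\rangle}$ on $\ell^2$ of the unit ball of $V$. These operators are bounded and positive, and $D(s+s')=D(s)D(s')$. For distinct classes $\dot s$ they are linearly independent: restrict to a segment of a line on which the finitely many functionals $\langle\dot s,\cdot\rangle$ are distinct.

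**The representation.** The algebra $\mathcal M$ is the sum of the $\mathcal T_\omega$ for which $\omega$ contains some $e^sa$, with $s\in\mathbb R^I$ and $a\in S$. On this summand define
$$R(b)=e^{L(s)}\,\pi_0([e^{-s}]b)\otimes\Lambda(\gamma(a))\otimes D(s).$$
If $e^sa\sim e^{s'}a'$, then (S1) gives $s\sim s'$ and $a\sim a'$. Also $[e^{-s'}]=e^{L(s-s')}[e^{-s}]$. So $R$ is well defined and linear. The formula
$$R([e^sa])=e^{L(s)}\pi_0([a])\otimes\Lambda(\gamma(a))\otimes D(s)$$
shows that it is a representation. It is locally normal, since it equals $\pi_0\otimes1\otimes1$ on $\mathcal L$.

**Faithfulness.** If $\ker R\neq0$, it contains a monomial $z[a]$, by Lemma 2. After rescaling we may assume $a\sim a'\in S$. Write $z=\sum t_k[e^{s^k}\beta^k]$ in reduced form, with $\beta^k\in\mathbb T^I$. Then
$$0=\sum_k t_ke^{L(s^k)}\,\pi_0([\beta^ka])\otimes\Lambda(\gamma(\beta^ka'))\otimes D(s^k).$$
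By (3), the pairs $(\gamma(\beta^ka'),\dot s^k)$ are distinct. So the operators on the last two legs are linearly independent. Since $\pi_0([\beta^k])$ is unitary, it follows that $\pi_0([a])=0$.

On the other hand, by (S2) and (S3), all but countably many $a_i$ preserve the norm of some unit vector. Also $\sum\big|\|a_i\|-1\big|<\infty$. So there are unit vectors $x_i$ with $a_ix_i\ne0$ for all $i$ and $\sum\big|\|a_ix_i\|-1\big|<\infty$. Lemma 1 gives $\pi_0([a])[x]\ne0$, a contradiction. ∎

## 4. Proof of Theorem B

For $c\in B(H)$ put
$$W_m(c)=\{u_0cu_1c\cdots cu_m:\ u_0,\dots,u_m\text{ unitary}\},$$
with $m$ copies of $c$. This set is norm connected. Since it contains $c^m$, we have:

> **(W)** If $c\ge0$, $\|c\|=1$ and $0\in W_m(c)$, then $W_m(c)$ contains an operator of norm $1/2$.

Let $z[a]$ be a normalized monomial in an intermediate algebra $\mathcal A$. Put $y=z^*z$, and let $c$ be either of the families $a^*a$ and $aa^*$. Then $y[c]\in\mathcal A$. Also $y^m\ne0$, because $\mathcal C\subseteq\mathcal M$ has a faithful representation. Therefore
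$$y^m[w]\ \text{ is a monomial in }\mathcal A\ \text{ whenever }\ 0\neq w_i\in W_m(c_i)\text{ for all } i.\tag{4}$$
Whenever we leave a coordinate $w_i$ unspecified, we take $w_i=c_i^m$.

**Lemma 3.** Let $c\in B(H)$ be positive with $\|c\|=1$, and let $m\ge2$. If $m\cdot\operatorname{rank}(1-c)\ge\dim H$, then $W_m(c)$ contains a nonzero proper contraction.

*Proof.* Let $E=\ker(1-c)^\perp$. Some $m$ unitary translates of $E$ span $H$. In finite dimension this is clear. In infinite dimension $\dim E=\dim H$, and we use the identity and a unitary exchanging $E^\perp$ with a subspace of $E$.

The corresponding conjugates of $c$ have no common nonzero fixed vector. A product of positive contractions preserves the norm of $x$ only if every factor fixes $x$. So the product of these conjugates is proper. If it is zero, use (W). ∎

**Proof of B(1).** The extension is given by Lemma 1. Write $\mathcal P=\mathcal P_0\oplus\mathcal P_1$. Here $\mathcal P_0$ is spanned by the tensors of contractions with infinitely many proper factors, and $\mathcal P_1$ by those with finitely many. Both are homogeneous, hence are $\mathcal L$-bimodules. Lemma 1 gives $\mathcal P_0\subseteq\ker\pi_1$.

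If $\mathcal P_1\cap\ker\pi_1\neq0$, it contains a normalized monomial $z[a]$. Let $z=\sum t_k[\alpha^k]$ be reduced. By homogeneity, for almost all $i$ we have $|\alpha^k_i|=1$ and $a_i$ is not proper. Choose unit vectors $x_i$ with $a_ix_i\ne0$ for all $i$ and $\|a_ix_i\|=1$ for almost all $i$. Then
$$\pi_1(z[a])[x]=\sum_k t_k[\alpha^kax]$$
is a sum of nonzero orthogonal vectors, a contradiction. So $\ker\pi_1=\mathcal P_0$.

Finally $\mathcal D\subseteq\mathcal P_1$, because $\operatorname{def}(a_i)<n_i$ implies $\ker(1-a_i^*a_i)\ne0$.

**Proof of B(2).** Let $\mathcal A\subseteq\mathcal P$ be intermediate with $\mathcal A\cap\mathcal P_0=0$, and let $z[a]\in\mathcal A$ be a normalized monomial. By homogeneity, each $\alpha^k$ in the reduced form of $z$ has $|\alpha_i^k|\le1$ for almost all $i$. So $z=z_0+z_1$, with $z_0\in\mathcal C\cap\mathcal P_0$ and $z_1\in\mathcal C\cap\mathcal U$.

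We claim that $a$ satisfies (D). Otherwise, for some $m\ge2$ and one of the two choices of $c$, Lemma 3 applies to infinitely many $c_i$. Then (4) produces a nonzero element of $\mathcal A\cap\mathcal P_0$, which is impossible.

If $\mathcal A\supseteq\mathcal D$, then $z_0[a]=z[a]-z_1[a]\in\mathcal A\cap\mathcal P_0$, so $z_0=0$. Hence $z[a']\in\mathcal D$ for all $a'\sim a$, and Lemma 2 gives $\mathcal A=\mathcal D$.

If instead $\mathcal A$ is spanned by elementary tensors, apply the claim to each nonzero one. Now $z=[\alpha]$ equals either $z_0$ or $z_1$. The first case contradicts $\mathcal A\cap\mathcal P_0=0$. So $\mathcal A\subseteq\mathcal D$.

**Proof of B(3).** If $n_i\le m$ for almost all $i$, then (D) forces almost all $a_i$ to be unitary. Otherwise choose distinct $i_k$ with $n_{i_k}>k$. Put $a_{i_k}=1-p_{i_k}$, and $a_i=1$ elsewhere. Then $[a]\in\mathcal D\setminus\mathcal U$. ∎

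## 5. An obstruction to faithfulness

**Lemma 4.** Let $\rho$ be a representation of an intermediate algebra $\mathcal A$, and let $b\in\mathcal A$ be a monomial. Suppose there are an infinite set $J\subseteq I$, numbers $\epsilon_i>0$ $(i\in J)$, and a constant $C$ such that
$$[e^s]b\in\mathcal A\quad\text{and}\quad\|\rho([e^s]b)\|\le C$$
for every real family $s$ supported in $J$ with $|s_i|\le\epsilon_i$. Then $\rho$ is not faithful.

*Proof.* We may take $J$ countable. Choose $s_i>0$ on $J$ with $\sigma=\sum s_i<\infty$ and $s_i/\epsilon_i\to0$. Put $s_i=0$ off $J$. The element $r=e^{-\sigma}[e^s]$ of $\mathcal C$ is self-adjoint and invertible.

Fix $k\in\mathbb Z$. For every finite $F\subseteq J$,
$$r^kb=\exp\Big(-k\sum_{i\in J\setminus F}s_i\Big)\,\big[e^{ks1_{J\setminus F}}\big]\,b .$$
For large $F$ the hypothesis applies to $ks1_{J\setminus F}$, so $r^kb\in\mathcal A$. Letting $F$ increase to $J$ shows that $X_k=\rho(r^kb)$ has norm at most $C$.

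We have $X_{k-1}^*X_{k+1}=X_k^*X_k$. So for each vector $\xi$, the function $f(k)=\|X_k\xi\|^2$ satisfies
$$f(k+1)-2f(k)+f(k-1)=\|(X_{k+1}-X_{k-1})\xi\|^2\ge0 .$$
A bounded convex function on $\mathbb Z$ is constant. Hence $X_1=X_{-1}$. Since $e^s\not\sim e^{-s}$, the element $(r-r^{-1})b$ is a monomial in $\ker\rho$. ∎

The next lemma supplies the hypothesis of Lemma 4 in infinite dimension. It is essential that $m_0$ does not depend on $c$. For related additive results on unitary orbits, see [DM].

We use two published results.

* **Pearcy–Topping [PT].** Every bounded operator on $\ell^2$ is a finite linear combination of orthogonal projections.
* **Graves [Gr].** If a $C^1$ map $\Phi$ between real Banach spaces has surjective derivative at $0$, then its image contains a neighbourhood of $\Phi(0)$.

**Lemma 5.** There is an absolute integer $m_0$ with the following property. Let $H$ be infinite-dimensional, and let $c\in B(H)$ be positive, with $q(c)$ invertible and not scalar. Then there are $w\ne0$ and $\epsilon>0$ such that $e^sw\in W_{m_0}(c)$ for all $s\in[-\epsilon,\epsilon]$.

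*Proof.* Write $\operatorname{ad}(P)x=Px-xP$.

*Step 1. There is an absolute $\nu$ such that every infinite-dimensional $K$ has projections $P_1,\dots,P_\nu$, of rank and corank $\dim K$, with $B(K)=\sum_j\operatorname{ad}(P_j)B(K)$.*

Take isometries $v_1,v_2$ on $\ell^2$ with orthogonal ranges. By [PT], $v_1^*$ and $v_2^*$ lie in the span of finitely many projections $P_1,\dots,P_\nu$. We may assume these have infinite rank and corank, since any other projection is a sum or difference of two such. Tensor everything with $1_K$, and identify $\ell^2\otimes K$ with $K$. The map
$$x\mapsto\sum_{l=1}^2\operatorname{ad}(v_l^*)(v_lx)=2x-\sum_{l=1}^2v_lxv_l^*$$
is invertible, since $x\mapsto\sum v_lxv_l^*$ has norm $1$. This proves Step 1.

*Step 2. If $c$ is itself invertible, then $W_m(c)$ has an invertible interior point, where $m=6\nu$.*

Choose distinct $\lambda,\mu\in\operatorname{sp}q(c)$. Both are positive. For small $\delta$, replace $c$ by $\lambda$ and by $\mu$ on the spectral subspaces of their respective $\delta$-neighbourhoods. The resulting operator $c_\delta$ is within $\delta$ of $c$, and is unitarily equivalent to $c_\delta\oplus\lambda1_H\oplus\mu1_H$. Thus every operator on $H$ unitarily equivalent to $c\oplus\lambda1_H\oplus\mu1_H$ is a norm limit of unitary conjugates of $c$.

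Write $H=H^1\oplus H^2\oplus H^3$, with each summand of dimension $\dim H$. Let $c_r$ be a copy of $c$ on $H^r$. Let $P_{r1},\dots,P_{r\nu}$ be the projections of Step 1 on $K^r=(H^r)^\perp$. On $H^r\oplus K^r$ put
$$d_{rj}=c_r\oplus\big(\lambda P_{rj}+\mu(1-P_{rj})\big),\qquad d'_{rj}=c_r\oplus\big(\mu P_{rj}+\lambda(1-P_{rj})\big).$$
Then $d_{rj}d'_{rj}=c_r^2\oplus\lambda\mu1$.

List the operators $d_{11},d'_{11},d_{12},d'_{12},\dots,d_{3\nu},d'_{3\nu}$ in this order as $d_1,\dots,d_m$. Put $g_0=1$ and $g_k=d_1\cdots d_k$. Let $\mathfrak u$ be the real Banach space of skew-adjoint operators on $H$, and define
$$\Phi:\mathfrak u^{m+1}\to B(H),\qquad\Phi(X_0,\dots,X_m)=e^{X_0}d_1e^{X_1}\cdots d_me^{X_m}.$$
The range of $\Phi'(0)$ is $\mathcal Rg_m$, where $\mathcal R=\sum_{k=0}^m g_k\mathfrak ug_k^{-1}$. We show that $\mathcal R=B(H)$, regarding each $B(K^r)$ as a corner of $B(H)$.

Let $k$ be the position of $d_{rj}$ in the list, and let $Y\in P_{rj}B(K^r)(1-P_{rj})$. With $t=\lambda/\mu$,
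$$d_k(Y-Y^*)d_k^{-1}=tY-t^{-1}Y^* .$$
Since $t\neq t^{-1}$, the real space $\mathfrak u+d_k\mathfrak ud_k^{-1}$ contains $Y$ and $Y^*$. So it contains $\operatorname{ad}(P_{rj})B(K^r)$.

Moreover,
$$g_{k-1}=h_r\big(c_r^{2(j-1)}\oplus(\lambda\mu)^{j-1}1\big),$$
where $h_r$ is the product of all pairs with first index less than $r$. The second factor commutes with $B(K^r)$. The operator $h_r$ is invertible and block diagonal for $H^1\oplus H^2\oplus H^3$. Conjugating by $g_{k-1}$ and summing over $j$ therefore gives
$$\mathcal R\supseteq h_rB(K^r)h_r^{-1}=B(K^r).$$
These three corners span $B(H)$, so $\Phi'(0)$ is surjective.

Surjectivity of bounded linear maps between Banach spaces is an open condition. It therefore persists when the $d_k$ are replaced by sufficiently close unitary conjugates of $c$. The new map $\Phi$ takes values in $W_m(c)$, and $\Phi(0)$ is invertible. Graves' theorem proves Step 2.

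*Step 3. The general case.*

Let $H'$ be the spectral subspace of $c$ for $[0,\delta)$, where $0<\delta<\min\operatorname{sp}q(c)$. Then $\dim H'<\dim H$, and Step 2 applies to $c$ on $H''=(H')^\perp$. Extend the unitaries used there by the identity on $H'$. We obtain an operator $v=(c|_{H'})^m\oplus v''$, with $v''$ invertible, such that $v(1\oplus g)\in W_m(c)$ for all $g\in B(H'')$ near $1$.

Let $u$ be a unitary exchanging $H'$ with a subspace $E\subseteq H''$ and fixing $H''\ominus E$. Let $g(s)$ be $e^s$ on $E$ and $1$ on $H''\ominus E$. The set $W_m(c)$ is closed under adjoints. So for small real $s$,
$$e^s\,vuv^*=v(1\oplus e^s1)\;u\;(1\oplus g(s))v^*\in W_{2m}(c).$$
The operator $w=vuv^*$ is nonzero, because $q(w)$ is invertible. Take $m_0=12\nu$. ∎

## 6. Proof of Theorem A(2) and A(3)

### Proof of A(2)

Sufficiency follows from A(1). Conversely, let $\rho$ be a faithful locally normal representation of an intermediate algebra $\mathcal A$. Let $z[a]\in\mathcal A$ be a normalized monomial. By Lemma 2, it suffices to show that
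$$a\sim\alpha a'\quad\text{for some }\alpha\in(\mathbb C^\times)^I,\ a'\in S.\tag{5}$$
Take $y$ and either choice of $c$ as in (4), and put $C=\|\rho(y[c])\|$.

*A norm estimate.* Let $F$ be finite. By local normality, the representation space factors as $H_F\otimes\mathcal H'$, with the $B(H_i)$, $i\in F$, acting naturally on $H_F$.

Let $\zeta[f]$ be any monomial in $\mathcal A$. By (2), $\zeta[f^{(F)}]\in\mathcal A$. Its image is unchanged by compression with $p_F\otimes1$, so it equals $p_F\otimes T$ for some bounded $T$. Applying (2) with all elementary $\xi,\eta$ then gives $\rho(\zeta[f])=f_F\otimes T$.

In particular $\|\rho(y[c^{(F)}])\|=C$. For $w$ as in (4), the element $y^m[w^{(F)}]$ is a product of $m$ copies of $y[c^{(F)}]$ and of unitaries in $\mathcal U$. Therefore
$$0\neq\rho(y^m[w])=w_F\otimes T_F,\qquad\|T_F\|\le C^m.\tag{6}$$

Put $\ell_i=\min\operatorname{sp}c_i$ for $i\in I_f$, and $\ell_i=\min\operatorname{sp}q(c_i)$ for $i\in I_\infty$.

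*Step 1: $\sum_i(1-\ell_i)<\infty$.*

Fix $m\ge2$ with $m\ge n_i$ for all $i\in I_f$. Put $t_i=(1+\ell_i)/2$. We find $w_i\in W_m(c_i)$ with $0<\|w_i\|\le t_i$. By (W), it suffices to obtain the upper bound. We may use a shorter word, since further factors $c_i$ do not increase the norm. The case $\ell_i=1$ is trivial, so assume $\ell_i<1$.

For $i\in I_f$, diagonalize $c_i$ and multiply its $n_i$ cyclic permutations. The product is $(\det c_i)1$, and $\det c_i\le\ell_i$.

For $i\in I_\infty$, the spectral projection $P$ of $c_i$ for $[0,t_i]$ has rank $n_i$. Choose a unitary $u$ with $uP^\perp u^*\le P$. Put $d=t_iP+P^\perp$. Then $c_id^{-1}=d^{-1}c_i$ is a contraction, so
$$\|c_iuc_i\|\le\|d\,udu^*\|=\big\|t_i^2+t_i(1-t_i)(P^\perp+uP^\perp u^*)\big\|\le t_i .$$

Now (6) gives $0<\|\rho(y^m[w])\|\le C^m\prod_{i\in F}t_i$ for all finite $F$. This proves Step 1.

*Step 2: $q(c_i)=\ell_i1\neq0$ for almost all $i\in I_\infty$.*

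By Step 1, almost all $q(c_i)$ are invertible. Suppose that they are invertible and not scalar on an infinite set $J$. For $i\in J$, take $w_i$ and $\epsilon_i$ from Lemma 5. By (4) and (6), the monomial $b=y^{m_0}[w]$ satisfies the hypothesis of Lemma 4, with constant $C^{m_0}$. This contradicts faithfulness.

*Step 3: $\operatorname{rank}(1-c_i)<n_i$ for all but countably many $i\in I_\infty$.*

Otherwise Lemma 3 gives nonzero proper $w_i\in W_2(c_i)$ for $i$ in an uncountable set $J$. Let $k_i$ be the image under $\rho$ of $w_i^*w_i\in B(H_i)$. These are commuting positive contractions. For $i\in J$ we have $(w_i^*w_i)^n\downarrow0$, so $k_i^n\to0$ strongly by normality.

Fix a vector $\xi$ and $\delta>0$. Since $J$ is uncountable, there is an $n$ such that $\langle k_i^n\xi,\xi\rangle<\delta$ for infinitely many $i\in J$. Let $F$ consist of $n$ such indices. By (6) and the arithmetic–geometric mean inequality,
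$$\|\rho(y^2[w])\xi\|^2\le C^4\Big\langle\prod_{i\in F}k_i\,\xi,\xi\Big\rangle\le\frac{C^4}{n}\sum_{i\in F}\langle k_i^n\xi,\xi\rangle\le C^4\delta .$$
Hence $\rho(y^2[w])=0$, contradicting (6).

*Conclusion.* For almost all $i\in I_f$, the matrix $a_i$ is invertible. Put $a_i'=|\det a_i|^{-1/n_i}a_i$. Then $\|a_i'\|\,\|(a_i')^{-1}\|=\ell_i^{-1/2}$.

For almost all $i\in I_\infty$, both $q(a_i^*a_i)$ and $q(a_ia_i^*)$ are positive scalars. They have the same norm, so both equal $\ell_i$. Put $a_i'=\ell_i^{-1/2}a_i$. Then $q(a_i')$ is unitary and $\|a_i'\|=\ell_i^{-1/2}$.

Put $a_i'=1$ at the finitely many remaining indices. Condition (S1) holds by construction, and (S2) follows from Step 1. Step 1 also gives $\ell_i=1$ outside a countable set, so (S3) follows from Step 3. This proves (5). ∎

### Proof of A(3)

Both $\mathcal M$ and $\mathcal D$ have faithful locally normal representations. We show that no intermediate algebra containing both has a faithful representation.

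Choose $J=\{i_1,i_2,\dots\}\subseteq I_f$ with $2\le n_{i_1}<n_{i_2}<\cdots$, and put $t_{i_k}=2^{-k}$. For $i\in J$, let $f_i=\operatorname{diag}(1,\dots,1,0)$. Let $c_i$ be the direct sum of $\lfloor n_i/2\rfloor$ blocks $\operatorname{diag}(e^{t_i},e^{-t_i})$, with a final entry $1$ if $n_i$ is odd. Off $J$ put $f_i=c_i=1$. Then $[f]\in\mathcal D$ and $[c]\in\mathcal M$.

Let $d=\operatorname{diag}(e^t,e^{-t})$. As $u$ ranges over $U(2)$, the norm $\|dud\|$ takes every value in $[1,e^{2t}]$, while $|\det(dud)|=1$. By the singular value decomposition, $\operatorname{diag}(e^x,e^{-x})\in W_2(d)$ whenever $|x|\le2t$.

For $i\in J$ and $n=n_i$, consider
$$h=\operatorname{diag}(s,\dots,s,-(n-1)s)=\sum_{k=1}^{n-1}ks\,(E_{kk}-E_{k+1,k+1}),$$
where the $E_{kl}$ are matrix units. The terms with odd $k$ occupy disjoint $2\times2$ blocks, and so do those with even $k$. Hence $e^h\in W_4(c_i)$ for $|s|\le\epsilon_i:=2t_i/n_i$. Also $f_ie^h=e^sf_i$.

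Thus, if $s$ is supported in $J$ and $|s_i|\le\epsilon_i$, we have $[e^s][f]=[f][w]$ with $w_i\in W_4(c_i)$. In any representation $\rho$, this element has norm at most $\|\rho([f])\|\,\|\rho([c])\|^4$. By Lemma 4, $\rho$ is not faithful. ∎

## 7. Proof of Theorem C

**Proof of C(1).** Let $J=\{i:n_i\ge2\}$. For $i\in J$ choose a unital copy of a matrix algebra of size at least $2$ in $B(H_i)$. Put $a_i=1+E_{11}$ and $v_i=E_{12}$. Off $J$ put $a_i=1$. For finite $F\subseteq J$, regarding $v_F$ as an element of $\mathcal L$, we have
$$[a]\,v_F\,[a^{-1}]=2^{|F|}v_F .$$
A representation $\rho$ is isometric on each unitally embedded matrix algebra, so $\|\rho(v_F)\|=1$. Hence $2^{|F|}\le\|\rho([a])\|\,\|\rho([a^{-1}])\|$ for all such $F$, which is impossible.

**Proof of C(2).** Let $\mathcal J$ be the stated ideal. Formula (1) gives $\mathcal J\subseteq\ker\pi_0$.

Let $z[a]\in\mathcal U\cap\ker\pi_0$ be a normalized monomial. By homogeneity, almost all $a_i$ are unitary and $z$ is a combination of tensors $[\beta]$ with $\beta\in\mathbb T^I$. Modulo $\mathcal J$ we can write $z\equiv\sum_kt_k[\beta^k]$, where $\sum_i|\beta^k_i-\beta^l_i|=\infty$ for $k\ne l$.

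Choose unit vectors $x_i$ with $a_ix_i\neq0$ for all $i$. The vectors $\pi_0([\beta^ka])[x]$ are nonzero and mutually orthogonal. So all $t_k$ vanish, and $z\in\mathcal J$. Lemma 2 now gives $\mathcal U\cap\ker\pi_0\subseteq\mathcal J$. ∎
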